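\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{Z}/p\mathbb{Z}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\St}{\mathcal{P}}
\newcommand{\map}{\operatorname{Map}}

\title[The mod-$p$ homology of classifying spaces of gauge groups]{On a product formula for the mod-$p$ homology of the classifying spaces of gauge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\g_k$ be the gauge group of the principal $G$-bundle of degree $k$ over $S^4$, for a compact connected simple Lie group $G$ of type $(n_1,\ldots,n_l)$. Kishimoto and Theriault state that $B\g_k$ has the same mod-$p$ homology as $BG\times\Omega^3G\langle 3\rangle$ when $n_l<p-1$. We show that this is false for every such $G$, $p$ and $k$. We find the first degree in which it fails and give a short proof in all lower degrees. We also calculate the mod-$p$ homology of $B\g_k$ in all degrees when $G=SU(2)$ and $p$ is an odd prime not dividing $k$.
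\end{abstract}

\maketitle

%%%%% Section 1 %%%%%

\section{Introduction}

The \emph{gauge group} of a principal bundle is the topological group of those bundle automorphisms which induce the identity on the base. The cohomology of its classifying space supplies characteristic classes for families of connections, and so plays a part in Yang--Mills theory \cite{AB} and in the study of smooth $4$-manifolds \cite{D}. Over a $4$-dimensional base this cohomology is hard to determine with finite coefficients. Partial calculations were made by Masbaum \cite{Ma} for $SU(2)$ and by Choi \cite{Ch} for $Sp(n)$.

Throughout, $G$ is a compact connected simple Lie group of \emph{type} $(n_1,\ldots,n_l)$. This means that $n_1\le\cdots\le n_l$ and that $H^*(G;\mathbb{Q})$ is an exterior algebra on classes of degrees $2n_i-1$. For $k\in\Z\cong\pi_4(BG)$, write $\g_k$ for the gauge group of the corresponding $G$-bundle over $S^4$. Following \cite{AB,G}, we identify $B\g_k$ with the degree $k$ component of the free mapping space $\map(S^4,BG)$. Evaluation at the basepoint is a fibration
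\begin{equation}
\label{fib}
F_k\to B\g_k\xrightarrow{ev}BG,\qquad F_k\simeq\Omega^3G\langle 3\rangle,
\end{equation}
where $G\langle 3\rangle$ denotes the $3$-connected cover. Homology and cohomology have coefficients in $\Fp$ unless others are shown.

The main theorem of Kishimoto and Theriault \cite[Theorem 1.1]{KT} asserts that if $n_l<p-1$, then
\begin{equation}
\label{claim}
H_*(B\g_k)\cong H_*(BG)\otimes H_*(\Omega^3G\langle 3\rangle).
\end{equation}
This is a statement about graded vector spaces, and it is used in \cite[Corollary 4.5]{KT} to compute a Poincar\'e series. Our aim was to give a simpler proof of it. That cannot be done, because \emph{\eqref{claim} is false in every case covered by the hypothesis}. We prove instead that it holds in a range of degrees, and that the range is sharp. A slightly weaker hypothesis on $p$ suffices.

\begin{theorem}
\label{main}
Let $p$ be a prime with $n_l<p$, let $k\in\Z$, and put
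\[
N=\begin{cases}2p(p-1)-2&\text{if $l=1$ and $p\mid k$,}\\ 2p-3&\text{otherwise.}\end{cases}
\]
Then for $n<N$ there is an isomorphism of vector spaces
\[
H_n(B\g_k)\cong\bigoplus_{i+j=n}H_i(BG)\otimes H_j(\Omega^3G\langle 3\rangle).
\]
For $n=N$ the left side has strictly smaller dimension than the right side.
\end{theorem}

The smallest counterexample to \eqref{claim} can be checked at once. Take $G=SU(2)$, $p=5$ and $k=1$. The class $u\in H^4(BG)$ which restricts to $t^2\in H^4(BS^1)$ satisfies $\St^1u=2u^3$. Under the evaluation map $S^4\times B\g_1\to BG$ it pulls back to $u+s$, where $s$ generates $H^4(S^4)$ and we write $u$ for $ev^*u$. Hence
\[
2u^3=\St^1(u+s)=2(u+s)^3=2u^3+6su^2,
\]
so $u^2=0$ in $H^8(B\g_1)$. The first nonzero reduced cohomology group of $\Omega^3S^3\langle 3\rangle$ is $\Z/5\Z$ in degree $7$, and it must transgress onto $u^2$. Thus $H_7(B\g_1)=0$, whereas \eqref{claim} predicts $\Z/5\Z$. The faulty step in \cite{KT} is identified in Remark \ref{gap}.

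For $G=SU(2)$ and $k$ prime to $p$ we can replace \eqref{claim} by a formula valid in all degrees. Its case $p=3$ is \cite[Theorem 1.2]{KT}, which is correct.

\begin{theorem}
\label{SU2}
Let $G=SU(2)$ and let $p$ be an odd prime not dividing $k$. Then, as graded vector spaces,
\[
H_*(B\g_k)\cong H_*(\mathbb{H}P^{(p-3)/2})\otimes\bigl(H_*(\Omega^3S^3\langle 3\rangle)/(\alpha)\bigr),
\]
where $(\alpha)$ is the ideal generated by a nonzero class $\alpha$ of degree $2p-3$.
\end{theorem}

In the remaining cases we do not determine $H_*(B\g_k)$ beyond Theorem \ref{main}.

The method is to carry Steenrod operations from $BG$ to $B\g_k$ by a derivation $\sigma$. This is the analogue for $S^4$ of the free suspension of Kuribayashi \cite{Ku} and Kishimoto and Kono \cite{KK}, which was applied to gauge groups over $S^2$ by Takeda \cite{Ta} and Kameko \cite{Ka}. For $SU(2)$, the closest earlier work is on the dependence of $B\g_k$ on $k$, by Masbaum \cite{Ma}, Tsukuda \cite{Ts1,Ts2} and Tsutaya \cite{Tu}. In particular, the $K$-theory calculation in \cite{Ts2,Tu} shows that \eqref{fib} has no $p$-local section over $\mathbb{H}P^{(p-1)/2}$ if $p\nmid k$. The relation $u^2=0$ above is a cohomological form of that obstruction, and we claim no novelty for it. No result of \cite{KT} is used in our proofs.

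%%%%% Section 2 %%%%%

\section{Serre spectral sequence}

Let $F\to E\to B$ be a fibration in which $B$ is simply connected, $F$ is path-connected, and $H^*(B)$ and $H^*(F)$ are of finite type. Its cohomology Serre spectral sequence $(E_r,d_r)$ has $E_2=H^*(B)\otimes H^*(F)$. Write $E_2^n$ for the part of total degree $n$, and regard $H^*(E)$ as an $H^*(B)$-module.

\begin{lemma}
\label{count}
Suppose that $H^q(E)\to H^q(F)$ is onto for $q<N$.
\begin{enumerate}
\item For $n<N$ we have $\dim H^n(E)=\dim E_2^n$.
\item Suppose also that there is a homogeneous relation $\sum_ib_iy_i=0$ of degree $N+1$, where the $b_i\in H^*(B)$ are not all zero and the $y_i\in H^*(E)$ have linearly independent restrictions to $F$. Then $\dim H^N(E)<\dim E_2^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements of $E_2^{*,0}$, and of $E_2^{0,q}$ for $q<N$, are permanent cycles. By multiplicativity every differential leaving a total degree less than $N$ is zero. This gives (1).

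For (2), let $j$ be the least degree of a nonzero $b_i$. Then $\sum_{|b_i|=j}b_i\otimes y_i|_F$ is a nonzero element of $E_2^{j,N+1-j}$. It is a permanent cycle, and it represents $\sum_ib_iy_i=0$ modulo higher filtration. So it is hit by a differential, and that differential leaves total degree $N$.
\end{proof}

Let $P_t$ denote the Poincar\'e series of a graded vector space, or of the cohomology of a space.

\begin{lemma}
\label{onediff}
Suppose that $H^*(B)=\Fp[u]$ with $|u|=4$, and let $m\ge1$. If $d_r=0$ for $r<4m$ and $u^m$ maps to zero in $H^*(E)$, then
\[
P_t(E)=(1+t^4+\cdots+t^{4m-4})\frac{P_t(F)}{1+t^{4m-1}}.
\]
\end{lemma}

\begin{proof}
We have $E_{4m}=E_2$, so $d_{4m}(1\otimes y)=u^m\otimes\theta(y)$ for a derivation $\theta$ of $H^*(F)$ of degree $1-4m$ with $\theta^2=0$. The class $u^m$ must be hit, and only $d_{4m}$ can hit it. Thus $\theta(a)=1$ for some $a$.

Put $Z=\ker\theta$. If $y\in Z$ then $y=\theta(ay)$, so $Z=\operatorname{im}\theta$. It follows that $P_t(F)=(1+t^{4m-1})P_t(Z)$ and
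\[
E_{4m+1}=\bigl(\Fp[u]/(u^m)\bigr)\otimes Z.
\]
This page lies in the columns $0,\ldots,4m-4$, so it equals $E_\infty$.
\end{proof}

%%%%% Section 3 %%%%%

\section{The mod-$p$ cohomology of $BG$ and $\Omega^3G\langle 3\rangle$}

From now on $n_l<p$. Since $G$ is simple, $n_1=2$ and $n_i>2$ for $i\ge2$. In particular $p$ is odd, and we put $m=(p-1)/2$. Let $T$ be a maximal torus. The Weyl group $W$ acts irreducibly on $H^2(BT;\mathbb{R})$, and its order $n_1\cdots n_l$ is prime to $p$. For such primes, Borel's theorem \cite{B} gives
\[
H^*(BG)=H^*(BT)^W=\Fp[x_1,\ldots,x_l],\qquad|x_i|=2n_i.
\]
Let $f=\St^1x_1$, regarded as a polynomial in $x_1,\ldots,x_l$.

\begin{lemma}
\label{P1}
If $l=1$ then $f=\pm2x_1^{m+1}$. If $l\ge2$ then $\partial f/\partial x_i\ne0$ for some $i\ge2$.
\end{lemma}

\begin{proof}
The class $x_1$ is a nonzero quadratic form. Choose a basis $t_1,\ldots,t_l$ of $H^2(BT)$ which diagonalizes it. Then
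\[
x_1=\sum_{j=1}^rc_jt_j^2,\qquad f=2\sum_{j=1}^rc_jt_j^{p+1},
\]
with $r\ge1$ and all $c_j\ne0$. The case $l=1$ follows because $c_1^m=\pm1$.

Let $l\ge2$. If $r=1$, then $W$ acts on $t_1$ through a character $\chi\colon W\to\{\pm1\}$. For an integral lift $\tilde t$ of $t_1$, the class $\sum_{\tau\in W}\chi(\tau)\tau\tilde t$ reduces to $|W|t_1\ne0$. It therefore spans an invariant line in $H^2(BT;\mathbb{R})$, contrary to irreducibility.

So $r\ge2$. The monomial $t_1^{2m}t_2^2$ has coefficient $(m+1)c_1^mc_2\ne0$ in $x_1^{m+1}$, but it does not occur in the nonzero class $f$. Hence $f$ is not a scalar multiple of $x_1^{m+1}$, and so it involves some $x_i$ with $i\ge2$. All exponents of $x_i$ in $f$ are at most $m+1<p$, so $\partial f/\partial x_i\ne0$.
\end{proof}

Since $H^*(BG)$ lies in even degrees, the $x_i$ have integral lifts. These define a map
\[
BG\to K=\prod_{i=1}^lK(\Z,2n_i),
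\]
which we make an inclusion by passing to the mapping cylinder. By Cartan's calculation \cite{Ca}, $H^*(K)$ is a free graded commutative algebra on the fundamental classes $\iota_i$ and on further classes of degree at least $2p+2$, one of which is $\St^1\iota_1$. Thus $H^*(K,BG)$ is the kernel of the surjection $H^*(K)\to H^*(BG)$, and it vanishes below degree $2p+2$. Both spaces are simply connected, so the $p$-local relative Hurewicz theorem \cite{S} gives
\begin{gather}
\label{conn}
\pi_q(K,BG)\otimes\Z_{(p)}=0\quad\text{for }q<2p+2,\\
\label{hur}
\pi_{2p+2}(K,BG)\to H_{2p+2}(K,BG)\quad\text{is onto.}
\end{gather}
By \eqref{conn}, the generator $1\in\pi_4(BG)$ pulls $x_1$ back to a generator $s$ of $H^4(S^4)$.

For a space $X$, let $e\colon S^4\times\map(S^4,X)\to X$ be the evaluation map. Define $\sigma\colon H^q(X)\to H^{q-4}(\map(S^4,X))$ by
\[
e^*x=1\times ev^*x+s\times\sigma(x).
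\]
The same formula defines $\sigma$ for pairs of spaces, and it is natural for maps of pairs. We use the same letter after restricting to a component, and we omit $ev^*$ from the notation. Since $s^2=0$ and $\St^1s=0$,
\begin{equation}
\label{sigma}
\sigma(xy)=\sigma(x)y+x\sigma(y),\qquad\sigma(\St^1y)=\St^1\sigma(y),
\end{equation}
where $y$ may be a relative class. In $H^*(B\g_k)$ we have $\sigma(x_1)=k$. For $i\ge2$ put $z_i=\sigma(x_i)\in H^{2n_i-4}(B\g_k)$.

\begin{lemma}
\label{fiber}
Restriction of the $z_i$ to $F_k$ gives a map $\Fp[z_2,\ldots,z_l]\to H^*(F_k)$ which is an isomorphism in degrees less than $2p-3$.
\end{lemma}

\begin{proof}
Let $F'$ be the component of $\Omega^4K$ containing $F_k$. Then $F'\simeq\prod_{i\ge2}K(\Z,2n_i-4)$, and the $\sigma(\iota_i)$ with $i\ge 2$ restrict to nonzero multiples of the fundamental classes. Below degree $2p$, the algebra $H^*(F')$ is polynomial on these classes. By \eqref{conn}, the map $F_k\to F'$ is an isomorphism on $\pi_q\otimes\Z_{(p)}$ for $q<2p-3$ and onto for $q=2p-3$. Both spaces are simple, so the map is a mod-$p$ cohomology isomorphism below degree $2p-3$.
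\end{proof}

If $l=1$ then $F_k\simeq\Omega^3S^3\langle 3\rangle$, and we need a longer range. We use two classical facts. By Serre \cite{S}, $\pi_q(S^3)\otimes\Z_{(p)}$ is zero for $3<q<2p$ and is $\Fp$ for $q=2p$. By Cohen \cite[Part III]{CLM}, the Pontryagin ring $H_*(\Omega^3S^3\langle 3\rangle)$ is free graded commutative on generators of degrees
\begin{equation}
\label{CLM}
2p^i-2,\qquad2(p^i-1)p^j-1,\qquad2(p^i-1)p^{j+1}-2\qquad(i\ge1,\ j\ge0).
\end{equation}

\begin{lemma}
\label{fiber1}
Let $l=1$ and let $a\in H^{2p-3}(F_k)$ be nonzero. Then $a$ and its Bockstein $\beta a$ generate the algebra $H^*(F_k)$ in degrees less than $2p(p-1)-2$.
\end{lemma}

\begin{proof}
In this range \eqref{CLM} gives just two generators, $\alpha$ of degree $2p-3$ and $\gamma$ of degree $2p-2$. Both are primitive for degree reasons. The homology in this range is spanned by monomials $\alpha^i\gamma^j$ with $i\le1$ and $j<p$, and these have distinct degrees. The Hurewicz theorem gives $H_{2p-3}(F_k;\Z_{(p)})\cong\Fp$, so $\beta a\ne0$. Therefore
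\[
\langle a^i(\beta a)^j,\alpha^i\gamma^j\rangle=j!\,\langle a,\alpha\rangle^i\langle\beta a,\gamma\rangle^j\ne0,
\]
and the classes $a^i(\beta a)^j$ span the cohomology in this range.
\end{proof}

%%%%% Section 4 %%%%%

\section{The proof of Theorem \ref{main}}

To apply Lemma \ref{count} we need a relation of degree $N+1$. The following one serves unless $l=1$ and $p\mid k$.

\begin{proposition}
\label{relation}
In $H^{2p-2}(B\g_k)$,
\[
k\frac{\partial f}{\partial x_1}+\sum_{i=2}^l\frac{\partial f}{\partial x_i}z_i=0.
\]
For $l=1$ the left side is $\pm kx_1^m$.
\end{proposition}

\begin{proof}
By \eqref{sigma} the left side is $\sigma(f)=\St^1\sigma(x_1)$, which is zero because $\sigma(x_1)$ has degree $0$. The last assertion follows from Lemma \ref{P1}, since $2(m+1)\equiv1\pmod p$.
\end{proof}

If $l=1$ and $p\mid k$, this relation is trivial. We then apply $\sigma$ to the pair $(K,BG)$ instead.

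\begin{proposition}
\label{relation1}
If $l=1$ and $p\mid k$, then there is a class $a\in H^{2p-3}(B\g_k)$ such that $x_1^{m(p-1)}a=0$ and $a|_{F_k}\ne0$.
\end{proposition}

\begin{proof}
Write $u=x_1$ and $\iota=\iota_1$. By Lemma \ref{P1}, $\St^1u=2\epsilon u^{m+1}$ with $\epsilon=\pm1$. Put $v=\epsilon u^m$ and $w=\epsilon\iota^m$. Then
\[
\rho=\St^1\iota-2\iota w
\]
is a nonzero element of $H^{2p+2}(K,BG)\subset H^{2p+2}(K)$. We have $\St^1\St^1\iota=2\St^2\iota=2\iota^p=2\iota w^2$ and $\St^1(2\iota w)=2(m+1)w\St^1\iota=w\St^1\iota$. Hence
\begin{equation}
\label{rho}
\St^1\rho=-w\rho.
\end{equation}

First we construct $a$. Let $M$ be the component of $\map(S^4,K)$ containing $B\g_k$, and let
\[
\delta\colon H^q(B\g_k)\to H^{q+1}(M,B\g_k)
\]
be the connecting map. In $H^*(M)$ we have $\sigma(\iota)=k=0$, so $\sigma(w)=0$ and $\sigma(\St^1\iota)=0$ by \eqref{sigma}. Therefore $\sigma(\rho)\in H^{2p-2}(M,B\g_k)$ maps to zero in $H^{2p-2}(M)$. So $\sigma(\rho)=\delta a$ for some $a\in H^{2p-3}(B\g_k)$.

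Next we prove the relation. The map $ev\colon M\to K$ is a weak equivalence, since the components of $\Omega^4K(\Z,4)$ are weakly contractible. So $H^*(M)\to H^*(B\g_k)$ factors through $H^*(BG)$ and vanishes in odd degrees. That is, $\delta$ is injective for odd $q$. By \eqref{sigma} and \eqref{rho},
\[
\delta(\St^1a+va)=\St^1\sigma(\rho)+w\sigma(\rho)=\sigma(\St^1\rho+w\rho)=0,
\]
so $\St^1a=-va$. Also $\St^1v=2mv^2=-v^2$. It follows that $\St^1(v^ja)=-(j+1)v^{j+1}a$ for $j\ge0$, and so
\[
(\St^1)^{p-1}a=(p-1)!\,v^{p-1}a.
\]
But $(\St^1)^{p-1}=(p-1)!\,\St^{p-1}$ by the Adem relations, and $\St^{p-1}a=0$ because $|a|<2(p-1)$. Thus $v^{p-1}a=0$, as required.

Finally we restrict to $F_k$. Let $D$ be a disc of dimension $2p-2$, with boundary sphere $S$ containing the basepoint. By \eqref{hur} there is a pointed map $h\colon(S^4\wedge D,S^4\wedge S)\to(K,BG)$ with $h^*\rho\ne0$. Let $g$ be the composite
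\[
(S^4\times D,S^4\times S)\to\bigl((S^4\wedge D)\vee S^4,(S^4\wedge S)\vee S^4\bigr)\xrightarrow{(h,k)}(K,BG).
\]
Here the first map pinches $S^4$ to $S^4\vee S^4$, and then projects the two resulting copies of $S^4\times D$ onto $S^4\wedge D$ and $S^4$ respectively. It is an isomorphism on $H^{2p+2}$, so $g^*\rho\ne0$. The adjoint $\hat g\colon(D,S)\to(M,B\g_k)$ sends $S$ into $F_k$. By the definition of $\sigma$,
\[
g^*\rho=s\times\hat g^*\sigma(\rho)=s\times\delta\bigl((\hat g|_S)^*a\bigr),
\]
where $\delta$ is now the connecting map of $(D,S)$. Hence $a|_{F_k}\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
All the groups are finite dimensional in each degree, so we may work in cohomology. It suffices to check the hypotheses of Lemma \ref{count} for \eqref{fib}.

Suppose that $l\ge2$ or $p\nmid k$, so that $N=2p-3$. By Lemma \ref{fiber}, restriction to $F_k$ is onto below degree $N$. The classes $1,z_2,\ldots,z_l$ have degrees less than $N$, so by the same lemma their restrictions are linearly independent. Proposition \ref{relation} is a relation of degree $N+1$ among these classes, and its coefficients are not all zero by Lemma \ref{P1}.

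Suppose that $l=1$ and $p\mid k$, so that $N=2p(p-1)-2$. Take $a$ as in Proposition \ref{relation1}. Both $a$ and $\beta a$ are defined on $B\g_k$, so restriction to $F_k$ is onto below degree $N$ by Lemma \ref{fiber1}. The relation $x_1^{m(p-1)}a=0$ has degree $2(p-1)^2+2p-3=N+1$.
\end{proof}

\begin{remark}
\label{gap}
The proof of \eqref{claim} in \cite{KT} depends on \cite[Lemma 4.3]{KT}. For $G=SU(2)$ and $p\ge5$, that lemma says that $\alpha\in H_{2p-3}(F_k)$ has nonzero image in $H_{2p-3}(B\g_k)$. If $p\nmid k$, the latter group is zero by Theorem \ref{main}. The argument given for the lemma combines the naturality of the transgression in path fibrations with the injectivity of $H_*(\Omega F_k)\to H_*(\g_k)$. However, the transgression for $\g_k\to *\to B\g_k$ takes values in a \emph{quotient} of $H_{2p-4}(\g_k)$, by the images of the earlier differentials. A nonzero class of $H_{2p-4}(\g_k)$ can vanish in this quotient.
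\end{remark}

%%%%% Section 5 %%%%%

\section{The mod-$p$ homology of $SU(2)$-gauge groups}

Let $G=SU(2)$ and let $p$ be odd. In view of Lemma \ref{onediff} and Proposition \ref{relation}, it remains to exclude short differentials.

\begin{lemma}
\label{short}
In the cohomology Serre spectral sequence of \eqref{fib}, $d_r=0$ for $r<4m=2p-2$.
\end{lemma}

\begin{proof}
Replacing $BG$ by its $p$-localization $X$ does not change the spectral sequence. Consider the free loop fibration $\map(S^1,X)\to X$ with its section of constant loops. Its fiber is homotopy equivalent to $S^3_{(p)}$. As $X$ is simply connected, this fibration with section is classified by a map $X\to BA$, where $A$ is the identity component of the monoid of pointed self-equivalences of $S^3_{(p)}$; see \cite{May}. The space $BA$ is simply connected, and
\[
\pi_q(BA)\cong\pi_{q+2}(S^3)\otimes\Z_{(p)}=0\qquad\text{for }2\le q<2p-2.
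\]
So the free loop fibration, with its section, becomes fiber homotopically trivial on pulling back to $\mathbb{H}P^{m-1}\subset BG$, which has dimension $2p-6$.

Now $\map(S^4,X)\to X$ is obtained from the free loop fibration by applying $\Omega^3$ to each fiber. Hence its degree $k$ component also becomes trivial over $\mathbb{H}P^{m-1}$, and the spectral sequence of that pullback collapses.

Let $r<4m$ and suppose inductively that $E_r=E_2$. The differential $d_r$ sends $E_r^{0,*}$ into $H^r(BG)\otimes H^*(F_k)$. This group injects into the spectral sequence of the pullback, since $H^r(BG)\to H^r(\mathbb{H}P^{m-1})$ is injective. So $d_r$ vanishes on $E_r^{0,*}$, and by multiplicativity $d_r=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SU2}]
As $p\nmid k$, Proposition \ref{relation} gives $x_1^m=0$ in $H^*(B\g_k)$. By Lemmas \ref{short} and \ref{onediff},
\[
P_t(B\g_k)=P_t(\mathbb{H}P^{m-1})\,\frac{P_t(\Omega^3S^3\langle 3\rangle)}{1+t^{2p-3}}.
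\]
By \eqref{CLM}, $\alpha$ is an exterior generator of the free graded commutative algebra $H_*(\Omega^3S^3\langle 3\rangle)$. So the last fraction is the Poincar\'e series of $H_*(\Omega^3S^3\langle 3\rangle)/(\alpha)$. Since $m-1=(p-3)/2$, the theorem follows.
\end{proof}

%%%%% References %%%%%

\end{document}
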